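\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ab}{\mathbf{A}}
\newcommand{\HDN}{H^{DN}}

\begin{document}

\title{\bf\Large On Aharonov--Bohm isospectrality,\\ a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to the isospectrality theorem that Bonnaillie-No\"el, Helffer and
Hoffmann-Ostenhof \cite{BHH} obtained while studying minimal $3$-partitions.
On a domain with two perpendicular axes of symmetry, the Aharonov--Bohm
operator with flux $\frac12$ at the center has the spectrum of a
Dirichlet--Neumann problem on any half of the domain, counted twice, and its
lowest eigenvalue is exactly double. We give a short proof. A two-term
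formula maps the even functions, and likewise the odd functions, unitarily
onto the functions on a half-domain, and it turns continuity across the axis
into the Dirichlet condition. No covering, real structure or theorem on nodal
sets is needed, and the diagonals of the square require no separate argument.
\end{abstract}

\section{Introduction}

The energy of a partition of a planar domain is the largest of the Dirichlet
ground state energies of its cells. A $k$-partition of least energy is called
minimal \cite{HHOT}. For $k=3$ and the square, computations reported by
Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof \cite{BHH} produce two
candidates of equal energy, one symmetric about a median and the other about
a diagonal. Each comes from a second eigenfunction of a mixed
Dirichlet--Neumann problem on half of the square.

The main result of \cite{BHH} accounts for this coincidence.\footnote{It
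consists of Propositions 5.2, 5.4, 5.7 and 6.3. We use the numbering of the
2008 arXiv version.} Let $\Omega$ be a bounded convex domain with the
symmetries of a rectangle, and let $H$ be the Aharonov--Bohm operator with
flux $\frac12$ at its center. Then the mixed problems on the four halves of
$\Omega$ have the eigenvalues of $H$, with half their multiplicities, and the
lowest eigenvalue of $H$ is double. When $\Omega$ has the symmetries of a
square, the four diagonal halves join the list.

The proof in \cite{BHH}, and the alternative one modeled on the covering
argument of \cite{JLNP}, decompose $H$ by a reflection. A reflection reverses
the flux, so one must first combine it with complex conjugation or lift it to
a double covering. We decompose $H$ by the central symmetry $z\mapsto -z$,
which commutes with $H$ as it stands and singles out no axis. If $\psi$ is
even or odd, we put
\[
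 f=e^{-i\theta/2}\psi\,,\qquad u(x,y)=f(x,y)\pm i\,f(-x,y)\qquad (y\ge 0)\,.
\]
This map preserves the norm and the energy, and $u$ vanishes on the negative
$x$-axis exactly when $\psi$ has no jump across $\{y=0\}$. The theorem follows
from these two observations. Neither convexity nor regularity of the boundary
is used.

Section~\ref{s2} defines the operators. Section~\ref{s3} contains the theorem
and its proof. In Section~\ref{s4} we specialize to the square, read off the
statements of \cite{BHH} about real symmetry classes, and compare the
argument with earlier ones.

\section{Definitions and notation}\label{s2}

Throughout, $\Omega\subset\mathbb R^2$ is a bounded connected open set which
contains $0$ and is symmetric about two perpendicular lines through $0$. In
particular $\Omega=-\Omega$. We write $\dot\Omega=\Omega\setminus\{0\}$ and
$z=(x,y)=(r\cos\theta,r\sin\theta)$. Functions are complex-valued.

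\paragraph{The magnetic operator.}
Let
\[
 \Ab=\tfrac12\nabla\theta=\frac{(-y,x)}{2r^2}\,,\qquad
 q(\psi)=\int_\Omega|\nabla\psi-i\Ab\psi|^2\,.
\]
The \textbf{Aharonov--Bohm operator} $H$ is the Friedrichs extension of
$(-i\nabla-\Ab)^2$ from $C_0^\infty(\dot\Omega)$. Since $\Ab$ is bounded on
compact subsets of $\dot\Omega$, mollification shows that $H$ is also the
operator associated with the closure of $q$ on
\[
 \mathcal C=\{\text{Lipschitz functions on $\mathbb R^2$ with compact support
 in }\dot\Omega\}\,.
\]
For $\varepsilon=\pm1$, let $L^2_\varepsilon(\Omega)$ and
$\mathcal C_\varepsilon$ be the subspaces defined by
$\psi(-z)=\varepsilon\psi(z)$. As $\Ab(-z)=-\Ab(z)$, the substitution
$z\mapsto-z$ preserves $\mathcal C$ and $q$. Hence
\begin{equation}\label{split}
 H=H_+\oplus H_-\,,
\end{equation}
where $H_\varepsilon$ acts in $L^2_\varepsilon(\Omega)$ and is associated with
the closure of $q$ on $\mathcal C_\varepsilon$.

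\paragraph{The mixed problems.}
Choose any axis of symmetry of $\Omega$ through $0$, one of its two half-lines
$\ell$ issuing from $0$, and one of the two closed half-planes $\Pi$ that it
bounds. We call $\omega=\Omega\cap\operatorname{Int}\Pi$ a
\textbf{half-domain} and set
\begin{align*}
 \mathcal E&=\{\text{Lipschitz functions on $\Pi$ with compact support in }
 \dot\Omega\cap\Pi\}\,,\\
 \mathcal D&=\{u\in\mathcal E\;:\;u=0\text{ on }-\ell\}\,.
\end{align*}
The \textbf{Dirichlet--Neumann Laplacian} $\HDN$ is the operator in
$L^2(\omega)$ associated with the closure of $\int_\omega|\nabla u|^2$ on
$\mathcal D$. It carries the Neumann condition on $\ell\cap\dot\Omega$ and the
Dirichlet condition on the rest of $\partial\omega$. Even reflection embeds
its form domain in $H^1_0(\Omega)$, so its resolvent is compact.

\begin{remark}
This remark is not used below. It checks that, for convex $\Omega$, the
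closure of $\mathcal D$ is the familiar space of all $u\in H^1(\omega)$ with
zero trace on $\partial\omega\setminus\ell$. One inclusion is clear. For the
other, take $\Pi=\{y\ge0\}$ and $\ell=[0,\infty[\,\times\{0\}$, and extend $u$
by zero to $\Pi$. After a slight contraction towards $0$ and a small
translation to the right, $u$ has compact support in $\Omega\cap\Pi$ and zero
trace for $x<\delta$, with $\delta>0$. A cutoff in $x$ splits it into an
element of $H^1_0(\omega)$ and a function supported in $\{x\ge\delta/2\}$.
The latter is approximated in $H^1$ by mollifying its even reflection.
\end{remark}

\section{Parity and isospectrality}\label{s3}

\begin{theorem}\label{main}
For every choice of the axis, of $\ell$ and of $\Pi$, the three operators
$H_+$, $H_-$ and $\HDN$ are unitarily equivalent. Moreover:
\begin{enumerate}
\item[(i)] $\lambda$ is an eigenvalue of $\HDN$ of multiplicity $k$ if and
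only if it is an eigenvalue of $H$ of multiplicity $2k$, and every eigenvalue
of $H$ has even multiplicity;
\item[(ii)] the mixed problems on all the half-domains of $\Omega$ have the
same eigenvalues, with the same multiplicities;
\item[(iii)] the lowest eigenvalue of $H$ has multiplicity exactly $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rotations preserve $q$ and parity, and the reflection in the axis identifies
the mixed problems on its two sides. We may therefore take
$\ell=[0,\infty[\,\times\{0\}$ and $\Pi=\{y\ge0\}$, with $0\le\theta\le\pi$ on
$\Pi$. Since $\Omega=-\Omega$, the $y$-axis is then an axis of symmetry too.
So
\[
 (Sf)(x,y)=f(-x,y)
\]
is a self-adjoint involution of $L^2(\omega)$. Thus $(I-iS)(I+iS)=2I$, and
$(I\pm iS)/\sqrt2$ are unitary. For a function $g$ on $\omega$, define
\begin{equation}\label{T}
 T_\varepsilon\,g=(I+i\varepsilon S)\big(e^{-i\theta/2}g\big)\,.
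\end{equation}
Each of the two factors is a bijection of $L^2(\omega)$ and of $\mathcal E$.
We apply $T_\varepsilon$ to functions on $\Omega$ by first restricting them to
$\omega$.

\smallskip
\emph{Norm.} Restriction maps $L^2_\varepsilon(\Omega)$ onto $L^2(\omega)$ and
divides norms by $\sqrt2$. Hence
$T_\varepsilon:L^2_\varepsilon(\Omega)\to L^2(\omega)$ is unitary.

\smallskip
\emph{Boundary condition.} For $g\in\mathcal E$ and $r>0$,
\begin{equation}\label{jump}
 (T_\varepsilon\,g)(-r,0)=-i\,\big(g(-r,0)-\varepsilon\,g(r,0)\big)\,.
\end{equation}
The left side vanishes for all $r$ exactly when $T_\varepsilon g\in\mathcal D$.
The right side vanishes for all $r$ exactly when $g(z)$ and $\varepsilon g(-z)$
agree on $\{y=0\}$, that is, when they fit together into an element of
$\mathcal C_\varepsilon$. Hence $T_\varepsilon\,\mathcal C_\varepsilon=\mathcal D$.

\smallskip
\emph{Energy.} Let $\psi\in\mathcal C_\varepsilon$, and put
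$f=e^{-i\theta/2}\psi$ and $u=T_\varepsilon\psi$ on $\omega$. Then
\[
 \partial_xu=(I-i\varepsilon S)\partial_xf\,,\qquad
 \partial_yu=(I+i\varepsilon S)\partial_yf\,,\qquad
 |\nabla f|=|\nabla\psi-i\Ab\psi|\,.
\]
Since $|\nabla\psi-i\Ab\psi|$ is invariant under $z\mapsto-z$, we get
\[
 \int_\omega|\nabla u|^2=2\int_\omega|\nabla f|^2=q(\psi)\,.
\]

The unitary map $T_\varepsilon$ thus identifies the two forms whose closures
define $H_\varepsilon$ and $\HDN$. Therefore
$T_\varepsilon H_\varepsilon T_\varepsilon^{-1}=\HDN$. By \eqref{split} this
gives (i). It gives (ii) because $H_+$ does not depend on the half-domain.

\smallskip
By (i), assertion (iii) is the classical simplicity of the lowest eigenvalue
$\lambda$ of $\HDN$, whose proof we recall. The set $\omega$ is connected: a
path in $\Omega$ between two of its points can be folded by
$(x,y)\mapsto(x,|y|)$ and then raised slightly. The eigenspace of $\lambda$ is
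spanned by real functions. If $u\ne0$ is one of them, then $|u|$ lies in the
form domain and has the same Rayleigh quotient. So
$-\Delta|u|=\lambda|u|\ge0$, and $|u|>0$ in $\omega$ by the strong maximum
principle. Thus $u$ has a constant sign, and two such functions cannot be
orthogonal.
\end{proof}

\section{Consequences and comments}\label{s4}

\subsection{The two candidates for the square}

The square $]-\frac12,\frac12[^2$ has four axes of symmetry, and
Theorem~\ref{main} treats them alike. The mixed problems on its four
rectangular halves and its four triangular halves are therefore isospectral.
The same holds for the eight halves of any $\Omega$ with the symmetries of a
square. In particular the second eigenvalues agree, which is the coincidence
observed in \cite{BHH}. As in that paper, the shape of the two candidates
rests on computation, and we make no claim about their minimality. For the
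disk, the minimal $3$-partition is determined in the recent preprint
\cite{Su}.

\subsection{The real symmetry classes}

Part of the result is expressed in \cite{BHH} through the antilinear maps
\[
 K\psi=e^{i\theta}\,\overline{\psi}\,,\qquad
 \Sigma_1^c\psi(x,y)=i\,\overline{\psi(-x,y)}\,,\qquad
 \Sigma_2^c\psi(x,y)=\overline{\psi(x,-y)}\,,
\]
the coordinate axes being axes of symmetry. These maps played no part above,
but that formulation can be read off from \eqref{T}.

\begin{proposition}
The restriction of $H$ to each of the four real spaces
\[
 \{\psi\in L^2(\Omega)\;:\;K\psi=\psi,\ \Sigma_j^c\psi=\pm\psi\}\,,
 \qquad j=1,2,
\]
is unitarily equivalent to $\HDN$ acting on real functions. It therefore has
the eigenvalues of $H$, with half their multiplicities.
\end{proposition}

\begin{proof}
If $\psi$ has parity $\varepsilon$, then
$\psi(r,\pi-\theta)=\varepsilon\psi(r,-\theta)$ in polar coordinates. For both
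parities, \eqref{T} becomes
\[
 (T_\varepsilon\psi)(r,\theta)
 =e^{-i\theta/2}\psi(r,\theta)+e^{i\theta/2}\psi(r,-\theta)\,.
\]
Replacing $\psi$ by $K\psi$ or by $\Sigma_2^c\psi$ conjugates the right side.
The map $K$ reverses parity, $\Sigma_2^c$ preserves it, and
$\Sigma_1^c=i\varepsilon\Sigma_2^c$ on $L^2_\varepsilon(\Omega)$. Represent
$\psi=\psi_++\psi_-$ by $(u,v)=(T_+\psi_+,T_-\psi_-)$. Then $H$ becomes
$\HDN\oplus\HDN$, and
\[
 K(u,v)=(\bar v,\bar u)\,,\qquad
 \Sigma_1^c(u,v)=(i\bar u,-i\bar v)\,,\qquad
 \Sigma_2^c(u,v)=(\bar u,\bar v)\,.
\]
Each of the four spaces is thus $\{(cw,\bar cw):w\in L^2(\omega;\mathbb R)\}$
for a constant $c$. One has $c=e^{\pm i\pi/4}$ for $\Sigma_1^c\psi=\pm\psi$,
$c=1$ for $\Sigma_2^c\psi=\psi$, and $c=i$ for $\Sigma_2^c\psi=-\psi$. In every
case $H$ acts on $w$ as $\HDN$.
\end{proof}

For $c=1$, inverting \eqref{T} gives $\psi=e^{i\theta/2}w$ on $\omega$. This is
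the correspondence between eigenfunctions in \cite[Proposition~5.6]{BHH},
together with its converse.

\subsection{Earlier approaches}

The proof in \cite{BHH} works in the space of $K$-real functions. It derives
the even multiplicities from the anticommutation of $\Sigma_1^c$ and
$\Sigma_2^c$, and then matches eigenfunctions with those of the mixed problem
by restriction and reflection. It appeals twice to the nodal theory of
\cite{HHOO}, extended to a point pole: once to bound the multiplicity of the
ground state, and once for the diagonals. The decomposition by a reflection is
also the one used in later work such as \cite{Ab,AFL}. It has the merit,
which ours lacks, of surviving when the pole moves along the axis.

The covering route mentioned in \cite[\S6.3]{BHH} is close to the argument of
Jakobson, Levitin, Nadirashvili and Polterovich \cite[\S2.3]{JLNP}. One
identifies $H$ with the Laplacian on the antisymmetric functions of a branched
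double covering \cite{HHOO}. One splits this space by a lifted reflection,
recognizes a mixed problem in each summand, and exchanges the two problems by
the other reflection. In Section~\ref{s3} the single map \eqref{T} replaces
these four steps, and \eqref{jump} is the only boundary condition to be
checked. No normal derivatives are matched, and the behavior of eigenfunctions
at the pole never enters.

Formula \eqref{T} is a transplantation in the sense of Buser and B\'erard. Real
two-term transplantations between mixed problems, with no magnetic operator
involved, appear in \cite[\S2.2]{JLNP} and \cite[\S3]{LPP}. The closest
antecedent of our argument is due to Band, Parzanchevski and Ben-Shach
\cite[\S5]{BPB}; see also \cite{PB}. Using induced representations of the
dihedral group of order $8$, they show that a quantum graph glued with a factor
$i$ is isospectral to two Dirichlet--Neumann graphs. The algebra behind
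\eqref{T} is the same, since $f(-r,0)=-i\varepsilon f(r,0)$. The central
symmetry has also served as a grading for the Aharonov--Bohm operator in the
whole plane \cite{CFJP}. The point of the present note is that, at flux
$\frac12$, the problems glued with the factors $\mp i$ are just the even and
odd parts of $H$ on $\Omega$ itself. Starting from them gives the whole theorem
without the covering or the representation theory.

\end{document}
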